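\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{On multiplicities of fibers of Landau--Ginzburg models}
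\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multiplicities of the components of fibers of compactified Landau--Ginzburg models for all smooth Fano weighted complete intersections $X$ of dimension $n\ge 3$, and for a class of complete intersections of arbitrary Picard rank in toric varieties. The central fiber has $h^{1,n-1}(X)+1$ components, and for $j\ge 2$ exactly $h^1(X,T_X\otimes K_X^{j})$ of them have multiplicity at least $j$. The multiplicities are the weights of a weighted projective space that parametrizes the extensions of a smooth anticanonical divisor of $X$. For del Pezzo surfaces this is the coincidence between Kodaira fibers and Looijenga's weighted projective spaces. The proof uses $p$-adic integration and needs no explicit compactification.
\end{abstract}

\maketitle

\section{Introduction and setup}

Mirror symmetry matches a Fano variety $X$ of dimension $n$ with a Landau--Ginzburg model $w\colon Y\to\CC$. One usually starts from a Laurent polynomial whose periods encode Gromov--Witten invariants of $X$. One then passes to a \emph{Calabi--Yau compactification}, on which $w$ is proper and the canonical class is trivial. The special fibers of the compactification are expected to carry information about $X$. The basic prediction is the following; see~\cite[\S1]{Prz22} for the notion of a toric Landau--Ginzburg model.

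\begin{conjecture}[{\cite[Conjecture 1.1]{PSh15}, cf.~\cite{GKR17}}]
\label{conj:components}
Let $X$ be a smooth Fano variety of dimension $n\ge 3$, and let $(Y,w)$ be a Calabi--Yau compactification of its toric Landau--Ginzburg model. Then
$$
\sum_{\lambda\in\CC}\Big(\#\{\text{components of } w^{-1}(\lambda)\}-1\Big)=h^{1,n-1}(X).
$$
\end{conjecture}

It was verified for complete intersections in projective spaces~\cite{PSh15} and for Fano threefolds~\cite{CP25}, by resolving the base loci of explicit pencils. For cyclic coverings of index one it is posed as~\cite[Problem 3.7]{Prz22}. It is closely related to the conjecture of Katzarkov, Kontsevich, and Pantev~\cite{KKP17}. Harder and Lee~\cite{HL24} proved a version of the latter for toric complete intersections, in terms of orbifold irregular Hodge numbers.

These statements say nothing about the \emph{multiplicities} of the components. For threefolds, non-reduced fibers are known to be related to irrationality, see~\cite{LP25} and~\cite[\S1]{Prz25}. To our knowledge, no formula for the multiplicities in terms of $X$ has been proposed.

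Surfaces suggest what to look for. If $X$ is a del Pezzo surface of degree $3$, $2$, or $1$, then the central fiber is a Kodaira fiber of type $\widetilde{\mathbf E}_6$, $\widetilde{\mathbf E}_7$, or $\widetilde{\mathbf E}_8$, see~\cite[\S2]{Prz22}. Its multiplicities are the labels of the diagram. The same labels are the weights of the weighted projective space that parametrizes the surfaces containing a fixed elliptic curve as an anticanonical divisor, see~\cite{Pi74},~\cite{Lo76},~\cite{FMW97}. In higher dimensions there is no root system behind either side. We show that the coincidence nevertheless persists.

Let us describe the varieties we deal with. Let $\Lambda=\ZZ^\rho$, and let the torus $G=\Hom(\Lambda,\CC^*)$ act on $\Aff^N$ with weights $D_1,\ldots,D_N\in\Lambda$. Suppose that some linear form $\ell$ is positive on all $D_i$, and that $\Aff^\circ\subset\Aff^N$ is an invariant open subset with finite stabilizers whose quotient is a projective toric variety. Let $F_1,\ldots,F_k$ be a regular sequence of homogeneous polynomials of degrees $L_1,\ldots,L_k\in\Lambda$. Put
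$$
R=\CC[x_1,\ldots,x_N]/(F_1,\ldots,F_k),\qquad C=\Spec R,\qquad U=C\cap\Aff^\circ,
$$
and $L_0=\sum D_i-\sum_{l\ge1}L_l$.

\begin{definition}
The quotient $X=U/G$, of dimension $n=N-\rho-k\ge2$, is a \emph{Fano complete intersection} if $U$ is smooth, $C\setminus U$ has codimension at least $2$ in $C$, and $L_0$ is ample on $X$. A \emph{nice nef-partition} for $X$ is a decomposition $\{1,\ldots,N\}=I_0\sqcup\ldots\sqcup I_k$ such that $\sum_{i\in I_l}D_i=L_l$ for all $l$, and the weights $D_i$, $i\in I_0$, include a basis of $\Lambda$.
\end{definition}

We regard $X$ as an orbifold, so that $K_X=\cO_X(-L_0)$. If $G$ acts freely on $U$, then $X$ is a smooth Fano variety. The case $\rho=1$ is that of quasi-smooth weighted complete intersections.

Let $Q=\Lambda\otimes\mathbb G_m$. For $\alpha\in\Lambda$ we write $x\mapsto x^\alpha$ for the corresponding one-parameter subgroup of $Q$. Put $\sigma_l=\sum_{i\in I_l}u_i$.

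\begin{definition}[{\cite{Gi97},~\cite{HV00}}]
\emph{Givental's model} of $X$ with parameter $q=(q_1,\ldots,q_\rho)\in Q$ is the variety
$$
Y_q=\Big\{u\in\mathbb G_m^N\ \Big|\ \prod u_i^{D_i}=q,\ \ \sigma_1=\ldots=\sigma_k=1\Big\}
$$
together with the function $w=\sigma_0$ and the volume form
$$
\Omega=\frac{d\log u_1\wedge\ldots\wedge d\log u_N}{d\log q_1\wedge\ldots\wedge d\log q_\rho\wedge d\sigma_1\wedge\ldots\wedge d\sigma_k}.
$$
\end{definition}

Since the partition is nice, the first equation eliminates $\rho$ of the variables $u_i$, $i\in I_0$. So $Y_q$ is smooth and irreducible of dimension $n$, and $w$ is non-constant for general $q$. The parameter $q$ records a complexified divisor class on $X$. We call it \emph{very general} if $q_1,\ldots,q_\rho$ are algebraically independent over $\QQ$. If $\rho=1$, then a change of $q$ only rescales $w$, and $(Y_1,w)$ is birational to the Laurent polynomial $f_X$ of Givental's type, see~\cite[\S4]{PSh26}.

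The components of fibers can be defined without choosing a compactification.

\begin{definition}
\label{def:component}
A \emph{component of the fiber over $\lambda\in\CC$} is a divisorial valuation $E$ of the function field of $Y_q$ such that
$$
\ord_E\Omega=0,\qquad \ord_E(w-\lambda)>0.
$$
Its \emph{multiplicity} is $\ord_E(w-\lambda)$. We denote by $\nu_j(\lambda)$ the number of components of multiplicity at least $j$. The fiber over $0$ is called \emph{central}.
\end{definition}

Let $Y$ be a birational model of $Y_q$ on which $w$ is proper and $\Omega$ has neither zeros nor poles. Suppose that $Y$ is smooth or has terminal singularities; it need not be projective over $\CC$. Then $\Omega$ vanishes along every exceptional divisor over $Y$. Hence Definition~\ref{def:component} gives exactly the irreducible components of $w^{-1}(\lambda)\subset Y$, with their multiplicities.

Our hypothesis on $X$ is a condition on weights and degrees.

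\begin{definition}
For a closed subgroup $S\subset G$ put
$$
\vc(S)=\#\{i\mid D_i|_S\ne1\}-\#\{l\ge1\mid L_l|_S\neq 1\}-\dim S.
$$
A subgroup of $G$ is \emph{admissible} if $\vc(S)\ge3$ for each of its non-trivial closed subgroups $S$. We denote by $G_0\subset G$ the kernel of $L_0$.
\end{definition}

An equation whose degree is non-trivial on $S$ vanishes on the fixed subspace of $S$. Therefore the fixed locus $C^S$ satisfies
\begin{equation}
\label{eq:vc}
\vc(S)\ge\operatorname{codim}_C C^S-\dim S.
\end{equation}

Let $T^0(R)$ and $T^1(R)$ be the kernel and the cokernel of the Jacobian map
$\bigoplus_i R(D_i)\to\bigoplus_{l\ge1}R(L_l)$. The main result of the paper is the following.

\begin{theorem}
\label{thm:main}
Let $X$ be a Fano complete intersection with a nice nef-partition. Let $q$ be very general; if $\rho=1$, then $q$ may be arbitrary.
\begin{enumerate}[(i)]
\item If $G_0$ is admissible, then
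$$
\nu_1(0)=1+\dim T^1(R)_{-L_0},\qquad \nu_j(0)=\dim T^1(R)_{-jL_0}\quad\text{for } j\ge2.
$$
\item Suppose that $G$ is admissible and that $C\setminus U$ has codimension at least~$3$. Then each fiber over $\lambda\ne0$ has a single component, of multiplicity one, and
$$
\nu_1(0)=1+h^{1,n-1}(X),\qquad \nu_j(0)=h^1\big(X,T_X\otimes K_X^{j}\big)\quad\text{for } j\ge2.
$$
\end{enumerate}
\end{theorem}

Let $D\subset X$ be the anticanonical divisor given by a non-zero element $s\in R_{L_0}$, and put $R_D=R/(s)$. An \emph{extension} of $D$ consists of a $\Lambda$-graded algebra $R'$ generated in degrees where $\ell>0$, a non-zero-divisor $t\in R'_{L_0}$, and a graded isomorphism $R'/(t)\cong R_D$. For instance, $(R,s)$ is an extension. The extension $R_D[t]$, which corresponds to a cone over $D$, is called \emph{trivial}.

\begin{theorem}
\label{thm:Looijenga}
Under the assumptions of Theorem~\ref{thm:main}(i), let $m_0,\ldots,m_\kappa$ be the multiplicities of the components of the central fiber. Let $D$ be any quasi-smooth anticanonical divisor on $X$. Then the non-trivial extensions of $D$, up to isomorphism and rescaling of $t$, are parametrized by the weighted projective space $\PP(m_0,\ldots,m_\kappa)$.
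\end{theorem}

Przyjalkowski and Shramov~\cite[Theorem 1.3]{PSh26} proved that every smooth well formed Fano weighted complete intersection has a nice nef-partition. So our results cover this whole class.

\begin{corollary}
\label{cor:WCI}
Let $X$ be a smooth well formed Fano weighted complete intersection of dimension $n\ge3$. Let $(Y,w)$ be any Calabi--Yau compactification of $f_X$, smooth or terminal. Then Conjecture~\ref{conj:components} holds for $(Y,w)$. All fibers except for the central one are reduced and irreducible, and for $j\ge2$ the central fiber has exactly $h^1(X,T_X\otimes K_X^j)$ components of multiplicity at least $j$.

The same holds if $X$ is quasi-smooth, has a nice nef-partition, and has orbifold locus of codimension at least $3$.
\end{corollary}

The second part includes the $95$ families of terminal Fano threefold hypersurfaces of index one. Furthermore, for weighted complete intersections the count of components is only the first term of an expansion which recovers the twisted Hodge numbers $h^m(X,\Omega_X^{n-m}\otimes K_X^{j-1})$ from the central fiber, see Theorem~\ref{thm:twisted}.

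The idea of the proof is as follows. The $p$-adic volume of the set where $w\equiv\lambda \bmod p^j$ equals $\nu_j(\lambda)/p$ up to smaller terms. Its Mellin transform in $q$ is a product of $p$-adic gamma functions. The trivial character produces the Hilbert series of $R$, and Parseval's identity shows that the other characters do not affect the leading term.

Several ingredients are classical. Computing $p$-adic volumes on a resolution goes back to Weil and Igusa, see~\cite{De87}, and Batyrev~\cite{Ba99} used such volumes to compare Calabi--Yau models. Gauss sums appear in point counts on mirror families in~\cite{CdORV00} and~\cite{BCM15}. Our gamma factors are non-archimedean analogs of those in~\cite{HV00}. The description of extensions by deformations of negative weight is due to Pinkham~\cite{Pi74}.

We do not prove Conjecture~\ref{conj:components} for arbitrary Fano varieties, and we do not address the existence of smooth compactifications.

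In Section~\ref{sec:rings} we compute the invariants of $X$ and $D$. In Section~\ref{sec:volumes} we compute the volumes, and in Section~\ref{sec:components} we prove Theorems~\ref{thm:main} and~\ref{thm:Looijenga}. Section~\ref{sec:WCI} treats weighted complete intersections. In Section~\ref{sec:general} we state the formula that we expect in general.

\section{Coordinate rings and extensions}
\label{sec:rings}

We use Hodge theory and the Kodaira--Akizuki--Nakano vanishing theorem on projective orbifolds; the proofs by harmonic forms apply to them, see~\cite{Bai56}. For $j\ge1$ put
\begin{equation}
\label{eq:e}
e_j=\sum_{l=0}^k\dim R_{L_l-jL_0}-\sum_{i=1}^N\dim R_{D_i-jL_0}.
\end{equation}
The summand with $l=0$ equals the Kronecker symbol $\delta_{1j}$.

The tangent bundle of $U$ descends to a bundle $\Sigma$ on $X$, and there are exact sequences
\begin{gather}
\label{eq:Euler}
0\to\cO_X^{\rho}\to\Sigma\to T_X\to0,\\
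\label{eq:Jacobian}
0\to\Sigma\to\bigoplus_i\cO_X(D_i)\to\bigoplus_{l\ge1}\cO_X(L_l)\to0.
\end{gather}

\begin{lemma}
\label{lem:T1}
For $j\ge1$ one has $e_j=\delta_{1j}+\dim T^1(R)_{-jL_0}$. If $n\ge3$ and $C\setminus U$ has codimension at least $3$, then
$$
T^1(R)_{-jL_0}\cong H^1\big(X,T_X\otimes K_X^j\big).
$$
\end{lemma}

\begin{proof}
The ring $R$ is Cohen--Macaulay, so $H^0(X,\cO_X(\alpha))=R_\alpha$ for all $\alpha\in\Lambda$. Hence $T^0(R)_{-jL_0}=H^0(\Sigma\otimes K_X^j)$. We have $T_X\otimes K_X^j\cong\Omega_X^{n-1}\otimes K_X^{j-1}$. This bundle has no sections: for $j\ge2$ by the vanishing theorem, and for $j=1$ because $h^{n-1,0}(X)=h^{n-1}(\cO_X)=0$. Also $H^i(K_X^j)=0$ for $i<n$. So~\eqref{eq:Euler} gives $T^0(R)_{-jL_0}=0$, and the first assertion follows.

Under the additional assumptions, $R$ has depth at least $3$ along $C\setminus U$, so $H^1(X,\cO_X(\alpha))=0$ for all $\alpha$. By~\eqref{eq:Jacobian} we get $T^1(R)_{-jL_0}\cong H^1(\Sigma\otimes K_X^j)$. Since $H^1(K_X^j)=H^2(K_X^j)=0$, this space is $H^1(T_X\otimes K_X^j)$.
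\end{proof}

\begin{proposition}
\label{prop:extensions}
Let $D$ be a quasi-smooth anticanonical divisor. Its non-trivial extensions, up to isomorphism and rescaling of $t$, are parametrized by a weighted projective space in which the weight $j$ occurs $e_j-e_{j+1}$ times.
\end{proposition}

\begin{proof}
Lift $s$ to a polynomial $F_0$. The ring $R$ is normal and $R_0=\CC$, so it is a domain. Thus $R_D$ is defined by the regular sequence $F=(F_0,\ldots,F_k)$. Define $T^0(R_D)$ and $T^1(R_D)$ by the Jacobian map of $F$.

The scheme $\Spec R_D$ is reduced, and its intersection with $U$ is dense in it. Since $T_D\cong\Omega_D^{n-2}$, neither $T_D(-jL_0)$ nor $\cO_D(-jL_0)$ has sections for $j\ge1$. As in Lemma~\ref{lem:T1}, this gives $T^0(R_D)_{-jL_0}=0$. Since $\dim (R_D)_\alpha=\dim R_\alpha-\dim R_{\alpha-L_0}$, we get
$$
\dim T^1(R_D)_{-jL_0}=e_j-e_{j+1}.
$$
Choose subspaces $W_j\subset\bigoplus_{l\ge0}\CC[x]_{L_l-jL_0}$ that project isomorphically onto $T^1(R_D)_{-jL_0}$.

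Lifting the generators $x_i$, we can write any extension as
$$
\CC[x,t]\big/\big(F+tg_1+t^2g_2+\ldots\big),\qquad g_j\in\bigoplus_{l\ge0}\CC[x]_{L_l-jL_0}.
$$
Conversely, every choice of the $g_j$ gives an extension, because $F$ is a regular sequence. Homogeneous substitutions $x\mapsto x+t^j\xi$ and multiplications of the equations by matrices $1+t^jA$ do not affect $g_1,\ldots,g_{j-1}$. They change $g_j$ by an arbitrary element with zero class in $T^1(R_D)$. So we can arrange that $g_j\in W_j$ for all $j$. The process stops, since $\ell(L_l-jL_0)<0$ for large $j$.

This normal form is unique. Indeed, let $x\mapsto x+\sum t^j\xi_j$ be an isomorphism between normal forms $(g_j)$ and $(g_j')$. Suppose that $g_i=g_i'$ and $\xi_i=0$ for $i<j$. Then $g_j-g_j'=\pm dF(\xi_j)$ modulo $(F)$. Hence $g_j=g_j'$, and $\xi_j$ defines an element of $T^0(R_D)_{-jL_0}=0$. So the entries of $\xi_j$ lie in $(F)$, and the equations allow us to replace $t^j\xi_j$ by terms of higher order in $t$. We conclude by induction.

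Thus the isomorphism classes of extensions form the vector space $\bigoplus W_j$, whose origin is the trivial extension. Rescaling of $t$ acts on $W_j$ with weight~$j$.
\end{proof}

\section{Volumes of fibers}
\label{sec:volumes}

Let $p$ be a large prime, and put $y=1/p$. Constants in the estimates below depend on $X$ and $j$, but not on $p$. We normalize the Haar measure $dx$ on $\QQ_p$ by $\int_{\ZZ_p}dx=1$.

Let $q\in Q(\ZZ_p)$, $\lambda\in\{0\}\cup\ZZ_p^*$, and $j\ge1$; for $\lambda=0$ we also allow $j=0$. Define
$$
V_j(q,\lambda)=\int_{\{u\in Y_q(\QQ_p)\ \mid\ w(u)\in\lambda+p^j\ZZ_p\}}|\Omega|\ \in[0,\infty].
$$
Let $\overline V_j(\lambda)$ and $\operatorname{Var}_j(\lambda)$ be the mean and the variance of this function of $q$ with respect to the Haar probability measure on $Q(\ZZ_p)$.

We recall the gamma function of a quasi-character $\chi$ of $\QQ_p^*$, see~\cite[Chapter II]{GGP69} or~\cite[Chapter II]{Ta75}. Let $c\ge0$ be the conductor of $\chi|_{\ZZ_p^*}$ and put $\zeta=\chi(p)$. Then
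\begin{equation}
\label{eq:gamma}
\Gamma(\chi)=\frac{1-y\zeta^{-1}}{1-\zeta}\ \ \text{if } c=0,\qquad
|\Gamma(\chi)|=y^{c/2}|\zeta|^{-c}\ \ \text{if } c\ge1.
\end{equation}
Suppose that $|\chi_i(p)|<1$ for $i=1,\ldots,m$, and that $\chi=\prod\chi_i$ satisfies $|\chi(p)|>y$. Iterating the beta integral, one gets for $a\in\QQ_p^*$ the absolutely convergent integral
\begin{equation}
\label{eq:beta}
\int_{u_1+\ldots+u_m=a}\ \prod_{i=1}^m\frac{\chi_i(u_i)}{|u_i|}\,du_1\ldots du_{m-1}
=\frac{\prod\Gamma(\chi_i)}{\Gamma(\chi)}\cdot\frac{\chi(a)}{|a|}.
\end{equation}

For $z\in G$ and $\alpha\in\Lambda$ write $z^\alpha$ for the value of $z$ on $\alpha$. Fix the compact torus
$$
\mathcal T=\{z\in G\ \mid\ |z^\alpha|=e^{-\ell(\alpha)}\text{ for all }\alpha\}.
$$
For a function $\varphi$ on $\mathcal T$ let $[\varphi]$ be its constant term, that is, its mean value. We take $p$ so large that $y\le\frac12|z^{L_l}|$ on $\mathcal T$ for $0\le l\le k$. Put
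$$
H(z)=\frac{\prod_{l\ge1}(1-z^{L_l})}{\prod_i(1-z^{D_i})}=\sum_\alpha\dim R_\alpha\, z^\alpha,\qquad
\Pi(z)=\frac{\prod_i(1-yz^{-D_i})}{\prod_{l\ge0}(1-yz^{-L_l})}.
$$

\begin{proposition}
\label{prop:mean}
One has
\begin{equation}
\label{eq:mean}
\overline V_j(0)=(1-y)^{1-\rho}\big[z^{jL_0}H\,\Pi\big].
\end{equation}
For $j\ge1$ and $\lambda\in\ZZ_p^*$ one has
$$
\overline V_j(0)=e_jy+O(y^2),\qquad \overline V_j(\lambda)=\delta_{1j}y+O(y^2).
$$
In particular, $V_j(q,\lambda)$ is finite for almost all $q$.
\end{proposition}

\begin{proof}
A quasi-character $\chi$ of $Q(\QQ_p)=\Lambda\times Q(\ZZ_p)$ is a pair $(z,\theta)$, where $z\in G$ and $\theta$ is a character of $Q(\ZZ_p)$. For $\alpha\in\Lambda$ put $\chi_\alpha(x)=\chi(x^\alpha)$, so that $\chi_\alpha(p)=z^\alpha$. Let $z\in\mathcal T$ and $A=\lambda+p^j\ZZ_p$. Consider the Mellin transform
$$
M(z,\theta)=\int_{Q(\QQ_p)}\chi(q)\left(\int_{Y_q(\QQ_p)\cap w^{-1}(A)}|\Omega|\right)\prod_{a=1}^\rho\frac{dq_a}{|q_a|}.
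$$
By the definition of $\Omega$, this is the integral of $\prod\chi_{D_i}(u_i)/|u_i|$ over the set $\{\sigma_1=\ldots=\sigma_k=1,\ \sigma_0\in A\}$. It is a product of integrals over the blocks $I_l$. By~\eqref{eq:beta} it converges absolutely, and
\begin{equation}
\label{eq:Mellin}
M(z,\theta)=\frac{\prod_i\Gamma(\chi_{D_i})}{\prod_{l\ge0}\Gamma(\chi_{L_l})}\cdot J,\qquad J=\int_A\chi_{L_0}(x)\frac{dx}{|x|}.
\end{equation}
If $\lambda=0$, then $J=(1-y)z^{jL_0}/(1-z^{L_0})$ when $\chi_{L_0}$ has conductor $0$, and $J=0$ otherwise. If $\lambda\in\ZZ_p^*$, then $J=y^j\chi_{L_0}(\lambda)$ when this conductor is at most $j$, and $J=0$ otherwise.

Taking the constant term in $z$ restricts the outer integral to $Q(\ZZ_p)$, which has volume $(1-y)^\rho$. So the Fourier coefficients of $V_j(\,\cdot\,,\lambda)$ are
\begin{equation}
\label{eq:Fourier}
\widehat V(\theta)=(1-y)^{-\rho}\,[M(\,\cdot\,,\theta)].
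\end{equation}
For $\theta=1$ the ratio of gamma functions in~\eqref{eq:Mellin} equals $(1-z^{L_0})H\Pi$. This proves~\eqref{eq:mean}. Uniformly on $\mathcal T$ we have
$$
\Pi=1+y\Big(\sum_{l\ge0}z^{-L_l}-\sum_iz^{-D_i}\Big)+O(y^2).
$$
Since $R_{-jL_0}=0$ for $j\ge1$, we obtain $\overline V_j(0)=e_jy+O(y^2)$. Finally, $[(1-z^{L_0})H]=1$, so $\overline V_j(\lambda)=y^j(1+O(y))$ for $\lambda\in\ZZ_p^*$.
\end{proof}

Admissibility enters through the next estimate.

\begin{proposition}
\label{prop:variance}
Let $j\ge1$. If $G_0$ is admissible, then $\operatorname{Var}_j(0)=O(y^3)$. If $G$ is admissible, then $\operatorname{Var}_j(\lambda)=O(y^{2j+2})$ uniformly in $\lambda\in\ZZ_p^*$.
\end{proposition}

\begin{proof}
By Parseval's identity the variance equals $\sum_{\theta\ne1}|\widehat V(\theta)|^2$. Let $\Theta_h$ be the group of characters of $\ZZ_p^*$ of conductor at most $h$. For $h\ge1$ the quotient $\Theta_h/\Theta_{h-1}$ is cyclic of order at most $p$. We view $\theta$ as a homomorphism $\Lambda\to\bigcup\Theta_h$, and denote by $c(\alpha)$ the conductor of $\theta(\alpha)$. The \emph{type} of $\theta$ is the collection of the numbers $c(D_i)$ and $c(L_l)$, $l\ge0$.

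Fix the type of a character $\theta\neq1$, and let $c$ be its largest entry. The weights $D_i$ generate $\Lambda$, so $c\ge1$. For $1\le h\le c$ let $\Lambda_h\subset\Lambda$ be generated by those $D_i$ and $L_l$ whose conductor is less than $h$. Put
$$
S_h=\Hom(\Lambda/\Lambda_h,\CC^*)\subset G,\qquad \rho_h=\dim S_h.
$$
Every element of $\Lambda_h$ has conductor less than $h$. So one of the classes $D_i$, $L_l$ is non-trivial on $S_h$ exactly when its conductor is at least $h$. In particular $S_h\neq1$, and
\begin{equation}
\label{eq:conductors}
\sum_ic(D_i)-\sum_{l\ge1}c(L_l)=\sum_{h=1}^c\big(\vc(S_h)+\rho_h\big).
\end{equation}

Below, $B$ denotes various constants independent of $p$ and of the type. We claim that there are at most $B^cp^{\rho_1+\ldots+\rho_c}$ characters of the given type. All of them are trivial modulo $\Theta_c$. If two of them agree modulo $\Theta_h$, then their ratio modulo $\Theta_{h-1}$ is a homomorphism $\Lambda/\Lambda_h\to\Theta_h/\Theta_{h-1}$. Only finitely many subgroups can occur as $\Lambda_h$, so there are at most $Bp^{\rho_h}$ such homomorphisms. The claim follows by descending induction on~$h$.

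Let $\lambda=0$. Only types with $c(L_0)=0$ contribute, and for them $S_h\subset G_0$. By~\eqref{eq:gamma}, \eqref{eq:Mellin}, \eqref{eq:Fourier}, and~\eqref{eq:conductors},
$$
|\widehat V(\theta)|^2\le B^c\,y^{\rho_1+\ldots+\rho_c+3c}.
$$
There are at most $(c+1)^{N+k+1}\le B^c$ types with largest entry $c$. Therefore
$$
\operatorname{Var}_j(0)\le\sum_{c\ge1}(By^3)^c=O(y^3).
$$

Let $\lambda\in\ZZ_p^*$. Now $|J|\le y^j$ and $|\Gamma(\chi_{L_0})|^{-2}\le B^cy^{-c}$. The same count gives
$$
\operatorname{Var}_j(\lambda)\le y^{2j}\sum_{c\ge1}(By^2)^c=O(y^{2j+2}).\qedhere
$$
\end{proof}

\section{Components of fibers}
\label{sec:components}

Fix a very general parameter $\mathbf q\in Q(\CC)$. Let $\Bbbk\subset\CC$ be the algebraic closure of the field generated by its coordinates. The numbers $\nu_j$ in this section refer to $Y_{\mathbf q}$.

\begin{lemma}
\label{lem:count}
Let $\mu\in\Bbbk$ and $j\ge1$. The form $\Omega$ has no pole along any divisor on which $w$ is regular, and $\nu_j(\mu)$ is finite. Moreover, there is $\epsilon>0$ such that for infinitely many primes $p$ the following holds. For every $q$ in some subset of $Q(\ZZ_p)$ of measure at least $\epsilon$, there is $\lambda_q\in\ZZ_p$ with
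$$
V_j(q,\lambda_q)=\nu_j(\mu)\,y+O(y^{3/2}).
$$
Here $\lambda_q=0$ if $\mu=0$, and $\lambda_q\in\ZZ_p^*$ otherwise. The implied constant does not depend on $p$ and $q$.
\end{lemma}

\begin{proof}
Choose a smooth projective model $Z$ of $Y_{\mathbf q}$ over $\Bbbk$ on which $w$ is a morphism to $\PP^1$. Write
$$
\operatorname{div}\Omega=\sum a_EE,\qquad w^{-1}(\mu)=\sum m_EE.
$$
We may assume that the union of these divisors has simple normal crossings.

All these data are defined over $\mathcal B=\Spec A$, where $A\subset\Bbbk$ is a finitely generated ring. We assume that $A$ contains $\mathbf q_1^{\pm1},\ldots,\mathbf q_\rho^{\pm1}$ and $\mu$, and also $\mu^{-1}$ if $\mu\ne0$. After enlarging $A$, we may also assume the following.
\begin{itemize}
\item The scheme $\mathcal B$ is \'etale over the torus $Q$ over $\ZZ$.
\item The model $Z$ is smooth and projective over $\mathcal B$, the formulas for the two divisors hold on it, and their union has relative simple normal crossings.
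\item The components of all strata of this union have geometrically irreducible fibers over $\mathcal B$.
\item The birational map to Givental's model is birational on every fiber.
\end{itemize}

Let $p$ be a large prime that splits completely in the algebraic closure of $\QQ$ in the fraction field of $A$. By the Lang--Weil estimate~\cite{LW54}, $\#\mathcal B(\FF_p)\ge p^\rho/2$. Since $\mathcal B\to Q$ is \'etale, the image of $\mathcal B(\ZZ_p)$ in $Q(\ZZ_p)$ is a union of residue classes, and its measure is at least some $\epsilon>0$ independent of $p$. For $q$ in this image choose $b\in\mathcal B(\ZZ_p)$ over it, and let $\lambda_q$ be the value of $\mu$ at $b$.

We compute $V_j(q,\lambda_q)$ on $Z_b(\QQ_p)$. Consider an $\FF_p$-point on the reduction of $w^{-1}(\lambda_q)$, and let $E_1,\ldots,E_s$ be the components of the normal crossing divisor that contain it. In suitable coordinates its residue disc is $(p\ZZ_p)^n$, and its contribution is
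$$
\int_{\{t\in(p\ZZ_p)^n\ \mid\ \prod t_i^{m_{E_i}}\in p^j\ZZ_p\}}\ \prod_{i=1}^s|t_i|^{a_{E_i}}\,dt_1\ldots dt_n.
$$

Suppose that a component with $a_E<0$ meets $w^{-1}(\mu)$. By the Lang--Weil estimate the intersection has an $\FF_p$-point, so $V_j(q,\lambda_q)=\infty$. The function $V_j(q,\lambda)$ depends only on the class of $\lambda$ modulo $p^j$, and there are finitely many classes. Hence for some $\lambda$ it is infinite on a set of positive measure. This contradicts Proposition~\ref{prop:mean}. So $\Omega$ is regular near $w^{-1}(\mu)$. Since $\mu\in\Bbbk$ is arbitrary, this proves the assertion about poles. It also shows that $\Omega$ vanishes along every exceptional divisor over $w^{-1}(\mu)$. Thus
$$
\nu_j(\mu)=\#\{E\mid a_E=0,\ m_E\ge j\}.
$$

There are $O(p^{n-2})$ points with $s\ge2$, and each of them contributes at most $y^n$. A component $E$ of the fiber has $p^{n-1}+O(p^{n-3/2})$ points with $s=1$. Each of them contributes
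$$
y^{n-1}\int_{p^{\lceil j/m_E\rceil}\ZZ_p}|t|^{a_E}dt.
$$
The last integral equals $y$ if $a_E=0$ and $m_E\ge j$, and it is at most $y^2$ otherwise. Summing up, we get the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rho=1$, then all the models $Y_q$ over $\CC$ are isomorphic up to rescaling of $w$. So in every case we may work with $Y_{\mathbf q}$.

(i) Suppose that $\nu_j(0)\ne e_j$. By Lemma~\ref{lem:count} and Proposition~\ref{prop:mean}, for infinitely many $p$ we have $|V_j(q,0)-\overline V_j(0)|\ge y/2$ on a set of measure at least $\epsilon$. Then $\operatorname{Var}_j(0)\ge\epsilon y^2/4$, which contradicts Proposition~\ref{prop:variance}. Therefore
\begin{equation}
\label{eq:nu=e}
\nu_j(0)=e_j\qquad\text{for all } j\ge1,
\end{equation}
and Lemma~\ref{lem:T1} applies.

(ii) We have $n=\vc(G)\ge3$. So the formulas for the central fiber follow from~\eqref{eq:nu=e}, Lemma~\ref{lem:T1}, and the isomorphism $T_X\otimes K_X\cong\Omega_X^{n-1}$.

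Suppose that $\nu_j(\mu)\ne\delta_{1j}$ for some non-zero $\mu\in\Bbbk$ and some $j$. Take $p$, $q$, and $\lambda_q$ as in Lemma~\ref{lem:count}, with $p$ large. Then
$$
|V_j(q,\lambda)-\overline V_j(\lambda)|\ge y/2\qquad\text{for all }\lambda\in\lambda_q+p^j\ZZ_p.
$$
Integrating over $q$ and $\lambda$, we get
$$
\int_{\ZZ_p^*}\operatorname{Var}_j(\lambda)\,d\lambda\ge\epsilon\, y^{j+2}/4.
$$
This contradicts the bound $O(y^{2j+2})$ of Proposition~\ref{prop:variance}. Hence the fiber over every non-zero $\mu\in\Bbbk$ has a single component, of multiplicity one.

It remains to consider $\mu\in\CC\setminus\Bbbk$. Take a model $Z$ over $\Bbbk$ as in Lemma~\ref{lem:count}. Outside a finite subset of $\Bbbk\cup\{\infty\}$ its fibers are smooth, have the same number of components, and have no components in common with $\operatorname{div}\Omega$. By what we have proved, this number is one.
\end{proof}

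\begin{proof}[Proof of Theorem~\ref{thm:Looijenga}]
By~\eqref{eq:nu=e}, the central fiber has $e_j-e_{j+1}$ components of multiplicity $j$. Now apply Proposition~\ref{prop:extensions}.
\end{proof}

\section{Weighted complete intersections}
\label{sec:WCI}

In this section $\rho=1$. We write $a_i=D_i$ for the weights, $d_l=L_l$ for the degrees, and $r=L_0$ for the index.

\begin{proof}[Proof of Corollary~\ref{cor:WCI}]
A smooth well formed weighted complete intersection is quasi-smooth and avoids the singular locus of the ambient space, see~\cite[\S2]{PSh20}. So it has no orbifold points, and it is enough to prove the second part of the corollary.

We have $C\setminus U=\{0\}$ and $\vc(G)=n\ge3$. For a non-trivial finite subgroup $S$ the inequality $\vc(S)\ge3$ follows from~\eqref{eq:vc}. Thus Theorem~\ref{thm:main}(ii) applies. It remains to check that $\Omega$ has neither zeros nor poles on $Y$.

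Let $\Omega'$ generate the canonical sheaf of $Y$. By Lemma~\ref{lem:count} we have $\Omega=g\Omega'$ for a regular function $g$. Every irreducible component of a general fiber of $Y$ is a component in the sense of Definition~\ref{def:component}. So a general fiber is irreducible, and $g$ is a polynomial in $w$. If $g$ had a root $\lambda$, then $\Omega$ would vanish along every divisor over $w^{-1}(\lambda)$. This is impossible, because $\nu_1(\lambda)\ge1$ for all $\lambda$. Hence $g$ is a non-zero constant.
\end{proof}

\begin{example}
Let $X$ be a sextic in $\PP(1,1,2,3)$, that is, a del Pezzo surface of degree $1$. The group $G_0$ is trivial. Formula~\eqref{eq:e} gives $(e_1,\ldots,e_6)=(9,8,6,4,2,1)$. So the multiplicities are $1,2,2,3,3,4,4,5,6$. We recover the labels of $\widetilde{\mathbf E}_8$ and Looijenga's weighted projective space.
\end{example}

\begin{example}
Let $X$ be a sextic in $\PP(1,1,1,1,3)$. Then
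$$
(e_1,\ldots,e_6)=(53,35,20,10,4,1).
$$
So the central fiber has $18$, $15$, $10$, $6$, $3$, and $1$ components of multiplicities $1,\ldots,6$, respectively. The same numbers come out if one follows the multiplicities through the blow ups of~\cite[Example 3.6]{Prz22}. By Theorem~\ref{thm:Looijenga}, the extensions of a smooth sextic double plane form the space
$$
\PP\big(1^{18},2^{15},3^{10},4^{6},5^{3},6\big).
$$
\end{example}

So far we have used only the leading term of~\eqref{eq:mean}. The next terms also have a meaning on $X$. Put
$$
b^m_j=\begin{cases}
h^{n-m,m}_{pr}(X)&\text{if } j=1,\\
h^m\big(X,\Omega_X^{n-m}\otimes K_X^{j-1}\big)&\text{if } j\ge2,
\end{cases}
$$
where $pr$ stands for primitive cohomology. Note that if $r=1$, then $V_j(q,0)$ does not depend on $q$, so no averaging is needed in the following statement.

\begin{theorem}
\label{thm:twisted}
Let $X$ be a Fano complete intersection with $\rho=1$ that has a nice nef-partition. Then for every $j\ge1$
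$$
\frac{\overline V_j(0)-y\,\overline V_{j-1}(0)}{1-y}=\sum_{m=1}^{n-1}b_j^m\,y^m+O(y^n).
$$
\end{theorem}

\begin{proof}
By~\eqref{eq:mean} the numerator equals
$$
\left[z^{jr}H(z)\frac{\prod_i(1-yz^{-a_i})}{\prod_{l\ge1}(1-yz^{-d_l})}\right]=\sum_{m\ge0}c_my^m.
$$
We have $c_0=b_j^0=0$. So we need to show that $c_m=b_j^m-b_j^{m-1}$ for $1\le m\le n-1$.

Put $\mathcal E=\bigoplus\cO_X(a_i)$ and $\mathcal F=\bigoplus_{l\ge1}\cO_X(d_l)$. The sequence~\eqref{eq:Jacobian} gives a resolution
$$
0\to\wedge^m\Sigma\to\wedge^m\mathcal E\to\wedge^{m-1}\mathcal E\otimes\mathcal F\to\ldots\to\operatorname{Sym}^m\mathcal F\to0,
$$
and
$$
c_m=\sum_{i=0}^m(-1)^{m-i}h^0\big(\wedge^{m-i}\mathcal E\otimes\operatorname{Sym}^i\mathcal F\otimes K_X^j\big).
$$
The bundles $\cO_X(\alpha)$ have no cohomology in degrees $1,\ldots,n-1$. Hence the global sections of the twisted resolution compute $H^i(\wedge^m\Sigma\otimes K_X^j)$ for $i\le n-1$. It follows that
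\begin{equation}
\label{eq:cm}
c_m=\sum_{i=0}^m(-1)^{m-i}h^i\big(\wedge^m\Sigma\otimes K_X^j\big),
\end{equation}
and that $H^i(\wedge^m\Sigma\otimes K_X^j)=0$ for $m<i\le n-1$. The latter also holds for $m=0$. From~\eqref{eq:Euler} we get
\begin{equation}
\label{eq:wedge}
0\to\Omega_X^{n-m+1}\otimes K_X^{j-1}\to\wedge^m\Sigma\otimes K_X^j\to\Omega_X^{n-m}\otimes K_X^{j-1}\to0.
\end{equation}

Let $j\ge2$. The middle term of~\eqref{eq:wedge} is the sheaf of $(n-m+1)$-forms on $U$ of weight $(1-j)r\ne0$, and the surjection is the contraction with the Euler vector field. By Cartan's formula, the exterior derivative divided by $(1-j)r$ splits~\eqref{eq:wedge} as a sequence of sheaves of vector spaces. So the cohomology of the middle term is the direct sum of the cohomology of the outer terms. In particular, $H^i(\Omega_X^{n-m}\otimes K_X^{j-1})=0$ for $m<i\le n-1$. For $i<m$ this group is zero by the vanishing theorem. Thus the only terms in~\eqref{eq:cm} are $b_j^m$ for $i=m$ and $-b_j^{m-1}$ for $i=m-1$.

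Let $j=1$. Up to non-zero factors, the connecting maps of~\eqref{eq:wedge} are multiplications by the hyperplane class. Outside the middle degree, the rational cohomology of $X$ is that of $\PP^n$. By the hard Lefschetz theorem, $H^i(\wedge^m\Sigma\otimes K_X)$ is therefore $H_{pr}^{n-m,m}(X)$ for $i=m$, is $H_{pr}^{n-m+1,m-1}(X)$ for $i=m-1$, and is zero for $i<m-1$. Again $c_m=b_1^m-b_1^{m-1}$.
\end{proof}

\section{The general case}
\label{sec:general}

The formula in Theorem~\ref{thm:main}(ii) does not mention the embedding of $X$. This suggests the following complement to Conjecture~\ref{conj:components}.

\begin{conjecture}
\label{conj:multiplicities}
Let $X$ and $(Y,w)$ be as in Conjecture~\ref{conj:components}. For every $j\ge2$, the total number of components of multiplicity at least $j$ in the fibers of $w$ equals $h^1(X,T_X\otimes K_X^j)$.
\end{conjecture}

Corollary~\ref{cor:WCI} proves it for the models of Givental's type of weighted complete intersections. Theorem~\ref{thm:main}(ii) gives the corresponding statement in every Picard rank, for very general $q$. For example, it applies to smooth Fano complete intersections of $k$ ample divisors in $\PP^{n_1}\times\ldots\times\PP^{n_\rho}$ with all $n_a\ge k+3$. Indeed, if a subgroup $S$ is non-trivial on the weights of the factors with indices in a set $J$, and only on those, then $\vc(S)\ge\sum_{a\in J}n_a-k\ge3$. Also, $C\setminus U$ has codimension at least $\min(n_a+1-k)\ge4$.

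Part (i) of the theorem applies more widely.

\begin{example}
\label{ex:conic}
Let $X\subset\PP^m\times\PP^2$ be a smooth divisor of bidegree $(d,2)$, where $m\ge3$ and $1\le d\le m$. Its projection to $\PP^m$ is generically a conic bundle, with discriminant $\Delta$ of degree $3d$. The group $G$ is not admissible, since its second factor has $\vc=1$. On the other hand, $L_0=(m+1-d,1)$. So every non-trivial subgroup of $G_0$ acts non-trivially on the coordinates of $\PP^m$, and has $\vc\ge m$. Thus $G_0$ is admissible. Formula~\eqref{eq:e} gives $\nu_3(0)=0$ and
$$
\nu_2(0)=\dim R_{(3d-2m-2,\,0)}=h^0\big(\PP^m,2K_{\PP^m}+\Delta\big).
$$
So the central fiber is non-reduced exactly when $|2K_{\PP^m}+\Delta|\ne\varnothing$. For conic bundles over surfaces, this linear system is the one in Shokurov's conjectural rationality criterion, see~\cite{Pr18}.
\end{example}

Similarly, for a smooth Fano hypersurface of degree $d$ in $\PP^{n+1}$, $n\ge3$, the central fiber is non-reduced exactly when $3d\ge2(n+2)$. For even $d$ this is the range in which Totaro~\cite{To16} proved stable irrationality of very general hypersurfaces. Together with the results of~\cite{LP25}, these examples lead to a question that does not involve mirror symmetry.

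\begin{question}
Let $X$ be a smooth Fano variety of dimension at least $3$ such that $H^1(X,T_X\otimes K_X^2)\ne0$. Is $X$ irrational?
\end{question}

\begin{problem}
Remove the admissibility assumption from Theorem~\ref{thm:main}(ii). Subgroups $S$ with $\vc(S)\le2$ may then contribute to the leading term of the volumes. We expect them to account for the reducible fibers over $\lambda\ne0$, and for the part of $H^1(X,T_X\otimes K_X^j)$ that does not come from $T^1(R)$.
\end{problem}

\end{document}
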